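\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\qedsymbol}{q.e.d.}

\begin{document}

\title[The modified Busemann--Petty problem]{The modified Busemann--Petty problem at and below the critical order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koldobsky, Yaskin and Yaskina proved that an inequality between the Laplacians of order $\alpha\in[0,n-1)$ of the section functions of two origin-symmetric convex bodies in $\R^n$ implies the same inequality between their volumes exactly when $\alpha\ge n-4$. We estimate the loss below this order. For $\alpha\le n-9$ the worst relative error is $(n-\alpha)/n$, up to absolute constants and a factor $\log\frac{en}{n-\alpha}$. It tends to zero if and only if $\alpha/n\to1$. At the order $n-4$ we obtain the exact comparison from a strictly weaker hypothesis, which no further averaging can weaken.
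\end{abstract}

\maketitle

\section{Introduction}

For an origin-symmetric convex body $K$ in $\R^n$, let
$$S_K(\xi)=\vol_{n-1}(K\cap\xi^\perp),\qquad \xi\in S^{n-1}.$$
Busemann and Petty asked whether $S_K\le S_L$ forces $\vol_n(K)\le\vol_n(L)$. This is so only for $n\le4$; see \cite{GKS}, \cite{Z} and the book \cite{K1}.

Koldobsky, Yaskin and Yaskina \cite{KYY} found a substitute that works in higher dimensions. Regard $S_K$ as a homogeneous function of degree $-1$ on $\R^n$, and for even $f$ put $(-\Delta)^{\alpha/2}f=(2\pi)^{-n}(|x|^\alpha\hat f)^\wedge$. For $0\le\alpha<n-1$ and infinitely smooth $K,L$, consider the condition
\begin{equation}\label{cond}
(-\Delta)^{\alpha/2}S_K(\xi)\le(-\Delta)^{\alpha/2}S_L(\xi),\qquad \xi\in S^{n-1}.
\end{equation}
(Our $\alpha$ is the order of differentiation. In the preprint version of \cite{KYY} this order is written $n-\alpha-4$.) The theorem of \cite{KYY} says that \eqref{cond} implies $\vol_n(K)\le\vol_n(L)$ when $\alpha\ge n-4$, and does not when $n\ge5$ and $n-5\le\alpha<n-4$. Condition \eqref{cond} gets stronger as $\alpha$ grows (Lemma \ref{lem:pd}), so the implication fails for all smaller $\alpha$ too.

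The counterexamples in \cite{KYY} are small perturbations, and they do not show by how much the comparison can fail. Our first result estimates this from both sides.

\begin{Thm}\label{thm:main}
There are absolute constants $c,C>0$ with the following properties for all $n\ge5$.

{\rm(i)} Let $0\le\alpha<n-4$. If origin-symmetric infinitely smooth convex bodies $K,L$ in $\R^n$ satisfy \eqref{cond}, then
$$\vol_n(K)\le\Big(1+C\,\frac{n-\alpha}{n}\log\frac{en}{n-\alpha}\Big)\vol_n(L).$$

{\rm(ii)} Let $0\le\alpha\le n-9$. There are origin-symmetric infinitely smooth convex bodies $K,L$ in $\R^n$ that satisfy \eqref{cond} and
$$\vol_n(K)\ge\Big(1+c\,\frac{n-\alpha}{n}\Big)\vol_n(L).$$

Consequently, \eqref{cond} with $\alpha=\alpha_n$ guarantees $\vol_n(K)\le(1+o(1))\vol_n(L)$ as $n\to\infty$ if and only if $\alpha_n/n\to1$.
\end{Thm}

For example, at the orders $n-5\le\alpha<n-4$ the relative error is at most $C\log n/n$. At the order $0.99n$ the comparison still fails by a factor bounded away from one.

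The two bounds match up to constants when $\alpha/n$ stays away from $1$. We have not been able to decide whether the logarithm is needed when $\alpha/n\to1$, and we prove no quantitative lower bound for $n-9<\alpha<n-4$.

Our second result concerns the critical order. Let $\Delta_S$ be the Laplace--Beltrami operator on $S^{n-1}$, and define
$$\mathcal TS_K=\Big(I+(n-4)(I-\Delta_S)^{-1}\Big)(-\Delta)^{(n-4)/2}S_K\qquad\text{on }S^{n-1}.$$
By an \emph{averaging operator} we mean a positive linear operator $P$ on the even continuous functions on $S^{n-1}$ that commutes with rotations and satisfies $P1=1$.

\begin{Thm}\label{thm:crit}
Let $n\ge4$. If origin-symmetric infinitely smooth convex bodies $K,L$ in $\R^n$ satisfy
\begin{equation}\label{condT}
\mathcal TS_K(\xi)\le\mathcal TS_L(\xi),\qquad\xi\in S^{n-1},
\end{equation}
then $\vol_n(K)\le\vol_n(L)$.

For every averaging operator $P\ne I$, there are such bodies with $P\mathcal TS_K\le P\mathcal TS_L$ and $\vol_n(K)>\vol_n(L)$.
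\end{Thm}

The operator $(I-\Delta_S)^{-1}$ is positive, so \eqref{condT} follows from \eqref{cond} for any $\alpha\in[n-4,n-1)$. For $n\ge5$ it is strictly weaker (Remark \ref{rmk:strict}). Thus Theorem \ref{thm:crit} strengthens the affirmative part of the theorem of \cite{KYY}. The proofs of the affirmative parts of both theorems do not use the convexity of $L$.

For $\alpha=0$, Theorem \ref{thm:main}(i) is the isomorphic Busemann--Petty theorem. It is equivalent to the slicing conjecture \cite{MP}, which was proved by Klartag and Lehec \cite{KL} using a bound of Guan, and their theorem is an ingredient of our proof. By itself it gives a constant factor for every $\alpha$; the new point in (i) is that the factor tends to $1$. Koldobsky \cite{K2} proved stability and separation versions of \cite{KYY} in the range $\alpha\ge n-4$. Gregory and Koldobsky \cite{GK} obtained isomorphic inequalities for derivatives of parallel section functions, which involve non-central sections. Complex and quaternionic analogues of \cite{KYY} are in \cite{Zy} and \cite{R2}.

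\section{The function $F_\alpha$ and sections of lower dimension}

All bodies and ellipsoids below are origin-symmetric. We write $\|\cdot\|_K$ for the Minkowski functional of $K$ and $\rho_K=\|\cdot\|_K^{-1}$ for its radial function. A body is \emph{smooth} if $\rho_K\in C^\infty(S^{n-1})$. For a subspace $H$ we put $S_H=S^{n-1}\cap H$. The uniform probability measures on $S^{n-1}$ and $S_H$ are $\sigma$ and $\sigma_H$. The letters $c,C,C_0,\dots$ denote positive absolute constants unless a dependence is shown.

We use two standard facts from \cite[Chapter 3]{K1}. Let $f$ be even, smooth outside the origin and homogeneous of degree $-s$, where $0<s<n$. Then the distribution $\hat f$ is a function of the same kind, of degree $s-n$. If $s=n-1$, then $\hat f(\xi)=\pi\int_{S^{n-1}\cap\xi^\perp}f$ for $\xi\in S^{n-1}$. These facts give
\begin{equation}\label{fourier}
(-\Delta)^{\alpha/2}S_K=\frac1{\pi(n-1)}\big(|x|^\alpha\|x\|_K^{1-n}\big)^\wedge .
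\end{equation}
So \eqref{cond} holds if and only if
$$F_\alpha(x)=|x|^\alpha\big(\|x\|_L^{1-n}-\|x\|_K^{1-n}\big)$$
is positive definite, that is, $\int F_\alpha\hat\phi\ge0$ for every non-negative Schwartz function $\phi$.

The first lemma is a form of the known fact that positive definite homogeneous functions can be restricted to subspaces; compare \cite{R1}.

\begin{Lem}\label{lem:pd}
Suppose that \eqref{cond} holds for some $\alpha\in[0,n-1)$. Then it holds for every order in $[0,\alpha]$. Moreover, if $H$ is a subspace of dimension $m\ge n-\alpha$ and $\mathcal E$ is an ellipsoid in $H$, then
\begin{equation}\label{test}
\int_{S_H}\rho_{\mathcal E}\,\rho_K^{n-1}\,d\sigma_H\le\int_{S_H}\rho_{\mathcal E}\,\rho_L^{n-1}\,d\sigma_H .
\end{equation}
\end{Lem}

\begin{proof}
Let $0<s\le\alpha$ and let $\phi\ge0$ be a Schwartz function. By Fubini's theorem,
$$\int_{\R^n} F_{\alpha-s}\hat\phi=\frac1{\Gamma(s/2)}\int_0^\infty t^{s/2-1}\int_{\R^n}F_\alpha(x)\hat\phi(x)e^{-t|x|^2}dx\,dt .$$
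This is non-negative, since $\hat\phi e^{-t|x|^2}$ is the Fourier transform of the convolution of $\phi$ with a Gaussian. The first claim follows.

In particular $F_{n-m}$ is positive definite, so its integral against any centered Gaussian is non-negative. For every $\delta>0$ we get
$$\int_H\int_{H^\perp}F_{n-m}(y+\delta z)\,e^{-\|y\|_{\mathcal E}^2-|z|^2}dz\,dy\ge0 .$$
Here $|F_{n-m}(y+\delta z)|$ is bounded by a multiple of $|y|^{1-m}$, which is locally integrable on $H$. Letting $\delta\to0$ gives $\int_HF_{n-m}(y)e^{-\|y\|_{\mathcal E}^2}dy\ge0$. In polar coordinates this is \eqref{test}.
\end{proof}

We will choose a different ellipsoid in each subspace. The choice rests on the next two lemmas. For the first we need the following theorems.

\smallskip
\noindent\emph{Klartag and Lehec} \cite{KL}. An even log-concave probability density on $\R^m$ with identity covariance matrix is bounded by $C^m$.

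\smallskip
\noindent\emph{Pisier} \cite[Chapter 7]{P}. For every origin-symmetric convex body $K$ in $\R^n$ there is an ellipsoid $M$ such that, for all $t\ge1$, $K$ is covered by at most $e^{Cn/t}$ translates of $tM$, and $M$ is covered by at most $e^{Cn/t}$ translates of $tK$.

\smallskip
The use of $M$ to pass between projections and sections is taken from \cite{GPV} and \cite{GM}.

\begin{Lem}\label{lem:D}
For every convex body $K$ in $\R^n$ there is an ellipsoid $D$ such that
\begin{equation}\label{moment}
\int_{S^{n-1}}\rho_K^{n+2}\rho_D^{-2}\,d\sigma=\int_{S^{n-1}}\rho_K^n\,d\sigma
\end{equation}
and, for every subspace $H$ of any dimension $1\le m\le n$,
\begin{equation}\label{sections}
\vol_m(D\cap H)\le(C_0n/m)^{5m/2}\,\vol_m(K\cap H).
\end{equation}
\end{Lem}

\begin{proof}
Equality \eqref{moment} says that the mean of $\|x\|_D^2$ over $K$ equals $n/(n+2)$. So both assertions are invariant under linear maps. We may assume that the uniform distribution on $K$ has identity covariance. Then the Euclidean ball $D$ of radius $\sqrt{n+2}$ satisfies \eqref{moment}, and $\vol_m(D\cap H)\le(Cn/m)^{m/2}$.

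Let $M$ be Pisier's ellipsoid, let $G$ be the span of its $m$ shortest axes, and put $t=n/m$. The orthogonal projection $M|G$ coincides with $M\cap G$, which is the smallest central $m$-dimensional section of $M$. The marginal on $G$ of the uniform distribution on $K$ is even and log-concave, with identity covariance. Its density is at most $C^m$, and therefore
$$C^{-m}\le\vol_m(K|G)\le e^{Cm}t^m\vol_m(M|G)\le e^{Cm}t^m\vol_m(M\cap H).$$
By the Brunn--Minkowski inequality, $\vol_m((x+tK)\cap H)\le t^m\vol_m(K\cap H)$ for all $x$. Hence $\vol_m(M\cap H)\le e^{Cm}t^m\vol_m(K\cap H)$. Together these estimates give $\vol_m(K\cap H)\ge(cm/n)^{2m}$, and \eqref{sections} follows.
\end{proof}

\begin{Lem}\label{lem:rev}
Let $K$ be a convex body in $\R^n$, let $H$ be a subspace of dimension $m$, and let $r_H=\max_{S_H}\rho_K$. Then
$$r_H^{\,n-m}\int_{S_H}\rho_K^m\,d\sigma_H\le\binom nm\int_{S_H}\rho_K^n\,d\sigma_H .$$
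\end{Lem}

\begin{proof}
We may assume $m<n$. Choose $v\in K\cap H$ with $|v|=r_H$, and put $K^+=\{x\in K\cap H:\langle x,v\rangle\ge0\}$. For $0<t<1$ the two sets $\pm(tv+(1-t)K^+)$ are disjoint subsets of $\{x\in K\cap H:|x|\ge tr_H\}$. This set therefore has volume at least $(1-t)^m\vol_m(K\cap H)$. Hence
$$\int_{K\cap H}|x|^{n-m}dx\ge r_H^{\,n-m}\vol_m(K\cap H)\int_0^1(n-m)t^{n-m-1}(1-t)^mdt .$$
The last integral equals $\binom nm^{-1}$. Polar coordinates give the lemma, even with an extra factor $m/n$ on the right.
\end{proof}

\section{The densities $p$ and $q$}

The examples for Theorem \ref{thm:main}(ii) come from products of Gaussian mixtures. For earlier uses of such mixtures in problems on sections and entropy, see \cite{ENT}.

Let $\gamma_s$ be the centered Gaussian density on $\R$ with variance $s$. For small $\varepsilon>0$ put
$$\mu=\tfrac45\delta_{1-\varepsilon/2}+\tfrac15\delta_{1+2\varepsilon},\qquad \nu=\tfrac12\delta_{1-\varepsilon}+\tfrac12\delta_{1+\varepsilon},$$
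$$p=\int\gamma_s\,d\mu(s),\qquad q=\int\gamma_s\,d\nu(s).$$
Both densities have variance $1$. The measure $\mu-\nu$ has four atoms and annihilates quadratic polynomials, so it is a multiple of the third divided difference at these atoms. It gives the value $\frac32\varepsilon^3$ to $(s-1)^3$. By the mean value theorem for divided differences, for every $\varphi\in C^3$ there is $s_*\in[1-\varepsilon,1+2\varepsilon]$ with
\begin{equation}\label{divided}
\int\varphi\,d(\mu-\nu)=\frac{\varepsilon^3}4\,\varphi'''(s_*).
\end{equation}
We write $h(f)=-\int f\log f$ for the entropy of a density $f$.

\begin{Lem}\label{lem:pq}
If $\varepsilon$ is small enough, then the second derivatives of $-\log p$ and $-\log q$ lie between $0$ and $2$, and $h(p)<h(q)$.
\end{Lem}

\begin{proof}
Each density is a multiple of $e^{-y^2/2s}(1+be^{u})$, where $u=\tau y^2/2$, $s=1+O(\varepsilon)$, $0<\tau=O(\varepsilon)$ and $b\ge1/5$. With $w=be^u/(1+be^u)$, the second derivative of its logarithm is
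$$-1/s+\tau w+2\tau u\,w(1-w).$$
Since $0\le u(1-w)\le5ue^{-u}\le5$, this is $-1+O(\varepsilon)$ uniformly in $y$.

For the entropies we write
\begin{equation}\label{entropy}
h(q)-h(p)=\int p\log\frac pq+\int(p-q)\log q .
\end{equation}
By \eqref{divided},
$$\|p-q\|_1\ge\Big|\int(p-q)(y)\cos y\,dy\Big|=\Big|\int e^{-s/2}d(\mu-\nu)(s)\Big|\ge c\varepsilon^3 .$$
By Pinsker's inequality, the first integral in \eqref{entropy} is at least $c^2\varepsilon^6/2$.

Formula \eqref{divided} also shows that $p-q$ is orthogonal to all polynomials of degree at most $4$, and that $|p(y)-q(y)|\le C\varepsilon^3e^{-y^2/4}$. Now $\log q$ is the sum of a quadratic polynomial and $\log\cosh v$, where $v=\frac12\log(\gamma_{1+\varepsilon}/\gamma_{1-\varepsilon})$ is a quadratic polynomial with $|v(y)|\le C\varepsilon(1+y^2)$. Since $|\log\cosh v-v^2/2|\le v^4/12$, the second integral in \eqref{entropy} is $O(\varepsilon^7)$. So $h(q)>h(p)$ for small $\varepsilon$.
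\end{proof}

We fix such an $\varepsilon$ and put $\kappa=h(q)-h(p)$. This is a positive absolute constant.

Let $n=j+N$ with $1\le j\le n/2$. Write points of $\R^n=\R^j\times\R^N$ as $x=(y,z)$ or $\xi=(\eta,\zeta)$. For $f\in\{p,q\}$ put
$$g_f(x)=f^{\otimes j}(y)\,\gamma_1^{\otimes N}(z),\qquad \|x\|_{K_f}^{1-n}=(n-1)\int_0^\infty r^{n-2}g_f(rx)\,dr .$$
The density $g_f$ is even and log-concave. By Ball's theorem \cite{B}, the last formula defines a norm for every such density, so $K_f$ is convex. It is smooth because $g_f$ is a finite mixture of Gaussians.

Polar coordinates give $S_{K_f}(\xi)=\int_{\xi^\perp}g_f$ for $\xi\in S^{n-1}$. This is the value at zero of a one-dimensional marginal of $g_f$. Hence
\begin{equation}\label{SK}
S_{K_p}(\eta,\zeta)=\frac1{\sqrt{2\pi}}\int\Big(\sum_{i=1}^js_i\eta_i^2+|\zeta|^2\Big)^{-1/2}d\mu^{\otimes j}(s),
\end{equation}
and the same holds for $K_q$ with $\nu$ in place of $\mu$. By homogeneity, \eqref{SK} is valid for all $\xi\ne0$.

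\begin{Lem}\label{lem:partial}
Let $k\ge0$ be an integer and $N\ge2k+7$. Let $\Delta_\zeta$ be the Laplacian in the variable $\zeta$. Then on $\R^n\setminus\{0\}$
$$0<(-\Delta_\zeta)^kS_{K_p}\le(-\Delta_\zeta)^kS_{K_q}.$$
\end{Lem}

\begin{proof}
We first show that if $s>0$, $s+2k\le N$, $a\ge0$ and $(a,\zeta)\ne0$, then
\begin{equation}\label{super}
(-\Delta_\zeta)^k(a+|\zeta|^2)^{-s/2}\ge0,
\end{equation}
with strict inequality when $s+2k<N$. We may assume $k\ge1$, so that $s<N$.

We have $-\Delta_\zeta|\zeta|^{-t}=t(N-2-t)|\zeta|^{-t-2}$ for $0<t<N-2$. So the distribution $(-\Delta_\zeta)^k|\zeta|^{-s}$ is a positive multiple of $|\zeta|^{-s-2k}$ if $s+2k<N$, and of $\delta_0$ if $s+2k=N$. This settles the case $a=0$. For $a>0$ we rescale to $a=1$ and apply $(-\Delta_\zeta)^k$ to the classical identity (see \cite{Li})
$$(1+|\zeta|^2)^{-s/2}=c_{N,s}\int_{\R^N}|\zeta-w|^{-s}(1+|w|^2)^{s/2-N}dw,\qquad c_{N,s}>0 .$$
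Under stereographic projection, this identity says that $\int_{S^N}|\omega-\omega'|^{-s}d\omega'$ does not depend on $\omega\in S^N$. Thus \eqref{super} is proved.

Put $\Phi(a,\zeta)=(-\Delta_\zeta)^k(a+|\zeta|^2)^{-1/2}$. By \eqref{super} with $s=1$ and $s=7$, we have $\Phi>0$ and $\partial_a^3\Phi\le0$. By \eqref{SK},
$$(-\Delta_\zeta)^kS_{K_p}(\eta,\zeta)=\frac1{\sqrt{2\pi}}\int\Phi\Big(\sum_is_i\eta_i^2,\zeta\Big)d\mu^{\otimes j}(s)>0 .$$
The integrand has a non-positive third derivative in each $s_i$. By \eqref{divided}, the integral does not decrease when we replace $\mu$ by $\nu$, one coordinate at a time.
\end{proof}

\begin{Lem}\label{lem:vol}
There is an absolute constant $n_0$ such that for $n\ge n_0$ and $1\le j\le n/2$,
$$\vol_n(K_p)\ge e^{\kappa j/2n}\,\vol_n(K_q).$$
\end{Lem}

\begin{proof}
Let $z_0$ be a unit vector in $\R^N$. The body $K_f$ is invariant under rotations in $z$. Polar coordinates in $z$ and the substitution $y=|z|u$ give
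$$\vol_n(K_f)=\frac{|S^{N-1}|}n\int_{\R^j}\|(u,z_0)\|_{K_f}^{-n}\,du .$$
Let $W>0$ be a random variable such that $(N-1)W^2$ has the chi-square distribution with $N-1$ degrees of freedom. Put $n'=n/(n-1)$ and
$$G_f(u)=\E\big[W^jf^{\otimes j}(Wu)\big].$$
Since $r^{n-2}=r^jr^{N-2}$, the function $\|(u,z_0)\|_{K_f}^{1-n}$ equals $G_f(\sqrt{N-1}\,u)$ times a constant independent of $f$. Therefore
\begin{equation}\label{ratio}
\frac{\vol_n(K_p)}{\vol_n(K_q)}=\Big(\frac{\|G_p\|_{n'}}{\|G_q\|_{n'}}\Big)^{n'} .
\end{equation}

We have $\E W^2=1$, so $\E W^{j/n}\le1$. By Minkowski's inequality,
\begin{equation}\label{Gq}
\|G_q\|_{n'}\le\E W^{j/n}\,\|q\|_{n'}^j\le\|q\|_{n'}^j .
\end{equation}

Next, $G_p$ is the density of $Y/W$, where $Y$ has density $p^{\otimes j}$ and is independent of $W$. The function $(p^{\otimes j})^{1/n}$ has norm one in $L^n(\R^j)$. With $V=-\log p$, the inequalities of H\"older and Jensen give
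\begin{equation}\label{Gp}
\|G_p\|_{n'}\ge\E\big[p^{\otimes j}(Y/W)^{1/n}\big]\ge\exp\Big(-\frac jn\,\E V(Y_1/W)\Big).
\end{equation}
From $\E W^{-2}=1+\frac2{N-3}$ and $\E W^{-1}\ge1$ we get
$$\E(W^{-1}-1)\le\frac1{N-3},\qquad \E(W^{-1}-1)^2\le\frac2{N-3}.$$
Since $V''\le2$, we have $V(ty)\le V(y)+(t-1)yV'(y)+(t-1)^2y^2$. Also $\E Y_1V'(Y_1)=\E Y_1^2=1$. Hence
$$\E V(Y_1/W)\le h(p)+\frac3{N-3}.$$

Finally, $N\ge n/2$ and $n\log\|q\|_{n'}\to-h(q)$ as $n\to\infty$. So for large $n$, \eqref{Gq} and \eqref{Gp} give $\|G_p\|_{n'}\ge e^{\kappa j/2n}\|G_q\|_{n'}$. The lemma follows from \eqref{ratio}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We begin with (i). As in Lutwak's work \cite{Lu}, we integrate $\rho_K^{n-1}$ and $\rho_L^{n-1}$ against a test function and then apply H\"older's inequality.

Let $m=\lceil n-\alpha\rceil$ and $\lambda=m/n$, and let $D$ be the ellipsoid of Lemma \ref{lem:D} for the body $K$. For each $m$-dimensional subspace $H$ put
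$$\psi_H(\theta)=\Big((1-\lambda)\,r_H^{-2}+\lambda\,\rho_D(\theta)^{-2}\Big)^{-1/2},\qquad\theta\in S_H .$$
This is the radial function of an ellipsoid in $H$, and it is continuous in $(H,\theta)$. Let $H$ be uniformly distributed on the Grassmannian and, given $H$, let $\theta$ be uniform on $S_H$. Then $\theta$ is uniform on $S^{n-1}$. In this section $\E$ is the expectation over $(H,\theta)$. Averaging \eqref{test} over $H$ and using H\"older's inequality, we obtain
\begin{equation}\label{holder}
\E\,\psi_H\rho_K^{n-1}\le\E\,\psi_H\rho_L^{n-1}\le(\E\,\psi_H^n)^{1/n}(\E\,\rho_L^n)^{(n-1)/n}.
\end{equation}

Since $\rho_K\le r_H$ on $S_H$,
\begin{equation}\label{left}
\E\,\psi_H\rho_K^{n-1}\ge\int_{S^{n-1}}\rho_K^n\Big(1-\lambda+\lambda\frac{\rho_K^2}{\rho_D^2}\Big)^{-1/2}d\sigma\ge\E\,\rho_K^n .
\end{equation}
The last step is Jensen's inequality for the probability measure proportional to $\rho_K^n\,d\sigma$. By \eqref{moment}, the expression in parentheses has mean $1$ for this measure.

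By the inequality between the weighted arithmetic and geometric means, $\psi_H\le r_H^{1-\lambda}\rho_D^\lambda$, that is, $\psi_H^n\le r_H^{\,n-m}\rho_D^m$. Now \eqref{sections} and Lemma \ref{lem:rev} give
$$\int_{S_H}\psi_H^n\,d\sigma_H\le\Big(\frac{C_0n}m\Big)^{5m/2}r_H^{\,n-m}\int_{S_H}\rho_K^m\,d\sigma_H\le\Lambda\int_{S_H}\rho_K^n\,d\sigma_H,$$
where $\Lambda=\binom nm(C_0n/m)^{5m/2}$. Hence $\E\,\psi_H^n\le\Lambda\,\E\,\rho_K^n$. Together with \eqref{holder} and \eqref{left}, this yields
$$\vol_n(K)\le\Lambda^{1/(n-1)}\vol_n(L)\le\exp\Big(C_1\frac mn\log\frac{en}m\Big)\vol_n(L).$$
The exponent is at most $C_1$, and $n-\alpha\le m\le2(n-\alpha)$. This proves (i).

\medskip
We turn to (ii). Suppose first that $n\ge n_0$. Let $2k$ be the least even integer with $2k\ge\alpha$. Then $2k\le n-8$ and $2k<\alpha+2$. Put
$$j=\min\{n-2k-7,\lfloor n/2\rfloor\},\qquad N=n-j .$$
Then $j\ge1$, $j\ge(n-\alpha)/10$ and $N\ge2k+7$. Let $K_0=K_p$ and $L_0=tK_q$, where $t>1$ is given by $t^n=e^{\kappa j/4n}$. By Lemmas \ref{lem:partial} and \ref{lem:vol},
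$$(-\Delta_\zeta)^kS_{K_0}<(-\Delta_\zeta)^kS_{L_0}\ \text{ on }S^{n-1},\qquad\vol_n(K_0)\ge e^{\kappa j/4n}\vol_n(L_0).$$
Both section functions are smooth outside the origin. By compactness of the sphere and homogeneity, for small $\tau>0$ we still have
$$(-\tau^2\Delta_\eta-\Delta_\zeta)^kS_{K_0}<(-\tau^2\Delta_\eta-\Delta_\zeta)^kS_{L_0}\quad\text{on }\R^n\setminus\{0\}.$$

Let $U(y,z)=(\tau y,z)$, and put $K=UK_0$ and $L=UL_0$. Then $S_K(\xi)=\tau^jS_{K_0}(U\xi)$, so
$$(-\Delta)^kS_K(\xi)=\tau^j\big[(-\tau^2\Delta_\eta-\Delta_\zeta)^kS_{K_0}\big](U\xi),$$
and likewise for $L$. Thus $K$ and $L$ satisfy \eqref{cond} at the order $2k$, and by Lemma \ref{lem:pd} also at the order $\alpha$. Moreover,
$$\frac{\vol_n(K)}{\vol_n(L)}\ge e^{\kappa j/4n}\ge1+\frac\kappa{40}\cdot\frac{n-\alpha}n .$$

For each of the finitely many $n$ with $9\le n<n_0$, take the counterexample of \cite{KYY} at the order $n-5$. By Lemma \ref{lem:pd} it satisfies \eqref{cond} for all $\alpha\le n-5$. Decreasing $c$, we obtain (ii) in these dimensions too.

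The last assertion of the theorem follows from (i), (ii) and the affirmative result of \cite{KYY}. \qed

\section{Proof of Theorem \ref{thm:crit}}

Let $C^\infty_e$ be the space of even smooth functions on $S^{n-1}$. Let $Rf(\xi)$ be the mean of $f$ over $S^{n-1}\cap\xi^\perp$. On spherical harmonics of even degree $l$, the operator $R$ acts as multiplication by a number $r_l\ne0$. These numbers alternate in sign and tend to zero. Put
$$A=(I-\Delta_S)R .$$
This operator is self-adjoint and injective on $C_e^\infty$, with multipliers $a_l=(1+l(l+n-2))r_l$. We need two properties of $A$.

The first is that, for every smooth body $K$,
\begin{equation}\label{inverse}
A\,\mathcal TS_K=c_n\,\rho_K^{n-1},\qquad c_n>0 .
\end{equation}
Indeed, $(-\Delta)^{(n-4)/2}S_K$ is homogeneous of degree $3-n$, and on such functions $-\Delta$ acts at points of the sphere as $n-3-\Delta_S$. Therefore
$$A\,\mathcal TS_K=R\,(n-3-\Delta_S)(-\Delta)^{(n-4)/2}S_K=R\,(-\Delta)^{(n-2)/2}S_K .$$
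The function $(-\Delta)^{(n-2)/2}S_K$ has degree $1-n$. So $R$ acts on it as a positive multiple of the Fourier transform, and \eqref{inverse} follows from \eqref{fourier}.

The second property is that
\begin{equation}\label{Apos}
A\rho_K\ge0\qquad\text{for every smooth convex body }K .
\end{equation}
The operators $R$ and $\Delta_S$ commute, and the part of $\Delta_S$ tangential to an equator integrates to zero over that equator. Hence
\begin{equation}\label{Aformula}
Af(\xi)=\int_{S_{\xi^\perp}}\Big(f(u)-\frac{d^2}{dt^2}f(u\cos t+\xi\sin t)\Big|_{t=0}\Big)d\sigma_{\xi^\perp}(u).
\end{equation}
The integrand does not involve the dimension. So $A\rho_K(\xi)$ is the mean, over the four-dimensional subspaces $H\ni\xi$, of $A_H\rho_{K\cap H}(\xi)$, where $A_H$ is the operator $A$ of the space $H$. In dimension four $r_l=(-1)^{l/2}/(l+1)$, and so $A=R^{-1}$. By \cite{Z} and \cite{GKS}, $R^{-1}\rho_{K'}\ge0$ for every smooth origin-symmetric convex body $K'$ in $\R^4$. This proves \eqref{Apos}.

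Now assume \eqref{condT}. By \eqref{inverse} and \eqref{Apos},
$$c_n\int\rho_K\big(\rho_L^{n-1}-\rho_K^{n-1}\big)d\sigma=\int A\rho_K\,\big(\mathcal TS_L-\mathcal TS_K\big)d\sigma\ge0 .$$
H\"older's inequality gives $\vol_n(K)\le\vol_n(L)$, which is the affirmative part.

\medskip
For the negative part, let $P\ne I$ be an averaging operator. Then $Pw(\xi)=\int w\,d\pi_\xi$, where $\pi_\xi$ is an even probability measure invariant under the rotations that fix $\xi$. By the Funk--Hecke theorem, $P$ acts on harmonics of even degree $l$ as multiplication by a real number $\lambda_l$. Suppose, for a contradiction, that $P\mathcal TS_K\le P\mathcal TS_L$ always implies $\vol_n(K)\le\vol_n(L)$.

We first use the standard perturbation argument (compare \cite{Lu}, \cite{KYY}). Let $L$ be smooth with positive curvature, and let $w\in C_e^\infty$ satisfy $Pw\ge0$. For small $t>0$ the formula
\begin{equation}\label{perturb}
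\rho_{K_t}^{n-1}=\rho_L^{n-1}-tAw
\end{equation}
defines a smooth convex body. By \eqref{inverse}, $\mathcal TS_{K_t}=\mathcal TS_L-c_ntw$. So $\vol_n(K_t)\le\vol_n(L)$, and differentiation at $t=0$ gives
\begin{equation}\label{dual}
\int w\,A\rho_L\,d\sigma\ge0\qquad\text{whenever }Pw\ge0 .
\end{equation}
Approximating $\|x\|_L$ by $\|x\|_L+\delta|x|$ extends \eqref{dual} to all smooth convex $L$.

Applied to $\|Pw\|_\infty\pm w$, inequality \eqref{dual} gives $|\int wA\rho_L\,d\sigma|\le\|Pw\|_\infty\int\rho_L\,d\sigma$ for all $w\in C^\infty_e$. If $f\in C_e^\infty$ is small in $C^2$, then $1+f$ is the radial function of a convex body. It follows that
$$\Big|\int w\,Af\,d\sigma\Big|\le C_n\|Pw\|_\infty\|f\|_{C^2},\qquad w,f\in C_e^\infty .$$
Take $w=f$ to be a harmonic of degree $l$. We see that $\lambda_l\ne0$ and that $a_l/\lambda_l$ grows at most polynomially. These multipliers define a continuous injective operator $B$ on $C_e^\infty$ with $PB=A$. Taking $w=P^{-1}v$ in \eqref{dual}, where $v$ is any non-negative even polynomial, we get
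\begin{equation}\label{Bpos}
B\rho_L\ge0\qquad\text{for every smooth convex body }L .
\end{equation}

Fix $\xi\in S^{n-1}$. Since $P\ne I$, the support of $\pi_\xi$ contains points other than $\pm\xi$. Let $\omega$ be any such point. Consider the smooth convex body
$$L=\{x'+t\xi:\ x'\perp\xi,\ |x'|^2+t^4\le1\}.$$
Its curvature is positive outside $\xi^\perp$. For unit vectors $u\perp\xi$ we have $\rho_L(u\cos t+\xi\sin t)=1+t^2/2+O(t^4)$, so $A\rho_L(\xi)=0$ by \eqref{Aformula}.

Let $f\in C_e^\infty$ vanish near $\xi^\perp$. For small $\delta>0$, the functions $\rho_L\pm\delta f$ are radial functions of convex bodies, and
$$\int B(\rho_L\pm\delta f)\,d\pi_\xi=A(\rho_L\pm\delta f)(\xi)=0 .$$
By \eqref{Bpos}, both integrands vanish at $\omega$. Hence $Bf(\omega)=0$.

Thus the even distribution $f\mapsto Bf(\omega)$ is supported in $\xi^\perp$. It is non-zero, and it is invariant under the rotations that fix $\omega$. The orbit of a point other than $\pm\omega$ under these rotations is not contained in $\xi^\perp$, because $\xi\ne\pm\omega$. So the support is $\{\pm\omega\}$, and $\omega\perp\xi$.

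This has two consequences. First, $B$ acts on $C_e^\infty$ as a rotation-invariant differential operator, that is, as a polynomial in $\Delta_S$. Second, $\pi_\xi$ is supported in $\{\pm\xi\}\cup\xi^\perp$, so $P=bI+(1-b)R$ with $0\le b<1$. The multipliers of $B$ are therefore
$$\frac{(1+l(l+n-2))\,r_l}{b+(1-b)r_l},$$
and they are polynomial in $l$. If $b>0$, they alternate in sign for large $l$, which is impossible. So $b=0$ and $B=I-\Delta_S$.

But for the ellipsoid $\mathcal E=\{x:|x|^2+\langle x,\xi\rangle^2\le1\}$ we have $\Delta_S\rho_{\mathcal E}(\xi)=\frac{n-1}2\rho_{\mathcal E}(\xi)$. Since $n\ge4$, this gives $B\rho_{\mathcal E}(\xi)<0$, contrary to \eqref{Bpos}. \qed

\begin{Rmk}\label{rmk:strict}\rm
For $n\ge5$, condition \eqref{condT} does not imply \eqref{cond} for any $\alpha\ge n-4$. To see this, let $L$ be the unit ball. Define $K=K_t$ by \eqref{perturb}, with a non-zero $w\ge0$ that vanishes at some point $\xi$. Then \eqref{condT} holds, while
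$$(-\Delta)^{(n-4)/2}(S_L-S_K)=c_nt\,\big(w-(n-4)(n-3-\Delta_S)^{-1}w\big).$$
This is negative at $\xi$, because the resolvent has a strictly positive kernel.

In $\R^6$, for example, the weakest hypothesis of \cite{KYY} is $(3-\Delta_S)S_K\le(3-\Delta_S)S_L$. In this dimension
$$\mathcal T=\big(I+4(I-\Delta_S)^{-1}(5-\Delta_S)^{-1}\big)(5-\Delta_S).$$
So by Theorem \ref{thm:crit}, the weaker differential inequality $(5-\Delta_S)S_K\le(5-\Delta_S)S_L$ already implies $\vol_6(K)\le\vol_6(L)$.
\end{Rmk}

\end{document}
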